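# A short proof that some real is not rK-reducible to any Martin-Löf random real

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barmpalias and Liu proved that there is a real $X$ such that $K(X{\restriction}n\mid Y{\restriction}n)$ is unbounded for every Martin-Löf random $Y$. Their proof solves a finite game by a double induction. We give a short, self-contained proof by a single induction, using a fixed nowhere dense set of positive measure. The proof also yields their theorem on the finite game.

## 1. The theorem and previous work

Let $K$ denote conditional prefix-free complexity. Following Downey, Hirschfeldt and LaForte [5], for $X,Y\in2^\omega$ write $X\le_{rK}Y$ if $\sup_n K(X{\restriction}n\mid Y{\restriction}n)<\infty$.

**Theorem** (Barmpalias and Liu [3, Corollary 1.1]). *There is $X\in2^\omega$ such that $X\not\le_{rK}Y$ for every Martin-Löf random $Y$.*

Kučera [7] and Gács [6] showed that every real is computable from a random real. For computable nondecreasing $g$, oracle use $n+g(n)$ suffices for all reals if $\sum_n2^{-g(n)}$ converges [1], and does not if the sum diverges [2]. The impossibility of use $n+O(1)$ goes back to Downey and Hirschfeldt [4, Theorem 9.13.2]. These lower bounds concern decoders that give one answer, whereas an rK-reduction may enumerate a bounded list of candidates.

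The only earlier proof of the Theorem that I know is the one in [3]. It studies a game with $p$ source trees, $q$ code trees and lists of size $a$. It uses an induction on $a$, and inside it an induction on $q/p$. The inner step first forces many codes for every source. It then splits the code space in two, selects representative sources and bans their current codes. Finally it alternates between recursive strategies on the two parts.

**What is new.** The contribution here is the proof, which differs from that of [3] in two ways.

1. We fix in advance a nowhere dense set of sources of positive measure, a "fat Cantor set". A code used by this set has one slot fewer for the sources in its gaps. This removes the selection of representatives and the banning of their codes. All recursive calls are fixed in advance and never interact.
2. One loop with one growing set (Lemma 1) replaces the induction on $q/p$, the forcing of many codes, and the alternation of strategies. This lemma involves no lists and no recursion.

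What remains is an induction on $a$, starting from the trivial case $a=0$, with explicit parameters.

Several ideas are taken from [3]: the induction on list size, the observation that an occupied code has one slot fewer, and the final assembly of a test. Lemma 1 is an online form of the pigeonhole argument over levels in [3, Claims 4.2 and 4.3]. No result of [3] is assumed.

**Conventions.** We write $x\succeq\sigma$ if the string $x$ extends $\sigma$, $[y]$ for the cylinder of reals extending $y$, and $\mu$ for the uniform measure. An *$m$-set* is a union, possibly empty, of cylinders $[y]$ with $|y|=m$.

An *enumeration* of a family of open sets is a stream of instructions "add this cylinder to that set", with pauses allowed. It need not be computable. "One can enumerate $U$" means that a single algorithm, reading the given data, outputs an enumeration of $U$. By compactness, each clopen subset of an enumerated set is covered after finitely many instructions.

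A *Martin-Löf test* is a computably enumerated family of open sets $U_c$ with $\mu(U_c)\le2^{-c}$. A real is *Martin-Löf random* if it lies outside $\bigcap_cU_c$ for every test.

## 2. A lemma on decreasing sets

**Lemma 1.** *Let $1\le k<J$ and $m_0<\dots<m_J$ be natural numbers. Let $A_0\supseteq\dots\supseteq A_J$, where $A_j$ is an $m_j$-set. From these numbers and an enumeration of the $A_j$, one can enumerate an open set $W$ with $\mu(W)\le(k+1)/J$ such that*
$$A_j\subseteq A_{j+1}\cup W\cup E$$
*for some $j<J$ and some $m_j$-set $E$ with $\mu(E)<1/k$.*

The algorithm is not required to identify $j$ or $E$.

*Proof.* Keep a clopen set $C$, initially empty, and run rounds $j=J-1,J-2,\dots,0$ in this order. In round $j$, let $B$ be the smallest $m_j$-set containing $C$.

- If $\mu(B\setminus C)>1/J$, replace $C$ by $B$.
- Otherwise, put $B\setminus C$ into $W$. Wait until the enumeration of $A_j$ covers an $m_j$-set $F$ that is disjoint from $B$ and has $\mu(F)\ge1/k$. Then replace $C$ by $B\cup F$.

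At the start of round $j$ we have $C\subseteq A_{j+1}$. Indeed, this holds initially. It implies $B\subseteq A_j$, since $A_j$ is an $m_j$-set containing $C$, and so $C\subseteq A_j$ when the round ends.

Each completed round increases $\mu(C)$ by more than $1/J$. Hence the $J$ rounds cannot all be completed, and some round $j$ waits forever. Each completed wait increases $\mu(C)$ by at least $1/k$. Hence at most $k+1$ waits begin, and $\mu(W)\le(k+1)/J$.

In the round that waits forever, the $m_j$-set $E=A_j\setminus B$ has measure less than $1/k$, and
$$A_j=C\cup(B\setminus C)\cup E\subseteq A_{j+1}\cup W\cup E.\qquad\square$$

## 3. Covering all codes of some string

A *coding of capacity $a$ with root $\sigma$* is a family $(V_x)_{x\succeq\sigma}$ such that:

- $V_x$ is an $|x|$-set;
- $V_{x'}\subseteq V_x$ whenever $x'\succeq x$;
- for each $m$, every real lies in at most $a$ of the sets $V_x$ with $|x|=m$.

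Think of $V_x$ as the set of codes of $x$, that is, of oracles whose list of candidates contains $x$.

**Lemma 2.** *There is a computable function $N(a,\ell,\delta)\ge\ell$ with the following property. From $a$, $\sigma$, a rational $\delta>0$, and an enumeration of a coding of capacity $a$ with root $\sigma$, one can enumerate an open set $U$ with $\mu(U)\le\delta$ such that $V_x\subseteq U$ for some $x\succeq\sigma$ of length $N(a,|\sigma|,\delta)$.*

*Proof.* We define $N$ and the algorithm by recursion on $a$. Put $\ell=|\sigma|$. If $a=0$, every $V_x$ is empty, so take $U=\varnothing$ and $N(0,\ell,\delta)=\ell$. Now let $a\ge1$.

**Step 1: a fat Cantor set.** For $u\succeq\sigma$ put $u^*=u0^{|u|+2}$. For $m\ge\ell$, let $S_m$ be the set of strings of length $m$ that extend $\sigma$ but extend none of the strings $u^*$. The strings $u^*$ with $|u|=i$ exclude at most a fraction $2^{-i-2}$ of the length-$m$ extensions of $\sigma$. These fractions sum to at most $1/2$, so
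$$|S_m|\ge2^{m-\ell-1}.\tag{1}$$
Put
$$D_m=\bigcup_{z\in S_m}V_z.$$
Each $D_m$ is an $m$-set, and we can enumerate these sets. Deleting the last bit of a string in $S_{m+1}$ gives a string in $S_m$, so $D_{m+1}\subseteq D_m$.

**Step 2: recursion in the gaps.** For every $u\succeq\sigma$, the family
$$\bigl(V_x\cap D_{|x|}\bigr)_{x\succeq u^*}$$
is a coding of capacity $a-1$ with root $u^*$. The first two conditions are immediate. For the third, a real in $D_m$ already lies in $V_z$ for some $z\in S_m$, and $z$ does not extend $u^*$.

We can enumerate all these codings. Run the algorithm for capacity $a-1$ on all of them in parallel, with measure bound $\delta4^{-|u|-1}$ for the coding with root $u^*$. The union $U'$ of the outputs satisfies
$$\mu(U')\le\sum_{i\ge0}2^i\,\delta\,4^{-i-1}=\delta/2.$$
Put $h(m)=N(a-1,\,2m+2,\,\delta4^{-m-1})$, so that $h(m)>m$. By the induction hypothesis,
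$$\text{every }u\succeq\sigma\text{ has an extension }x\text{ of length }h(|u|)\text{ with }V_x\cap D_{h(|u|)}\subseteq U'.\tag{2}$$

**Step 3: counting.** Let $k=a2^{\ell+1}$, and let $J>k$ be the least integer with $(k+1)/J\le\delta/2$. Define
$$m_0=\ell,\qquad m_{j+1}=h(m_j),\qquad N(a,\ell,\delta)=m_J.$$
These numbers are computable from $a,\ell,\delta$. Apply Lemma 1 to the sets $A_j=D_{m_j}$ to enumerate $W$, and output $U=U'\cup W$. Then $\mu(U)\le\delta$.

By Lemma 1, there are $m=m_j$ with $j<J$ and an $m$-set $E$ with $\mu(E)<1/k$ such that
$$D_m\subseteq D_{h(m)}\cup W\cup E.$$
The set $E$ consists of fewer than $2^m/k$ cylinders of length $m$, and each of them meets at most $a$ of the $m$-sets $V_u$ with $|u|=m$. So fewer than $a2^m/k=2^{m-\ell-1}$ of these sets meet $E$. By (1), some $u\in S_m$ has $V_u\cap E=\varnothing$.

Let $x$ be the extension of this $u$ given by (2). Then
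$$V_x\subseteq V_u\subseteq D_m\setminus E\subseteq D_{h(m)}\cup W.$$
Since $V_x\cap D_{h(m)}\subseteq U'$, we obtain $V_x\subseteq U$. Finally, $|x|=m_{j+1}\le m_J$, and extending $x$ to length $m_J$ preserves the inclusion. $\square$

## 4. Proof of the Theorem

For $c\in\omega$ and a string $x$, let
$$V^c_x=\{Y: K(x{\restriction}i\mid Y{\restriction}i)\le c\text{ for all }i\le|x|\}.$$
These sets can be computably enumerated, uniformly in $c$ and $x$. By Kraft's inequality, for each $y$ at most $2^c$ strings $x$ satisfy $K(x\mid y)\le c$. Hence $(V^c_x)_{x\succeq\sigma}$ is a coding of capacity $2^c$ for every $\sigma$.

Apply Lemma 2 to this coding with $\delta=2^{-c-2|\sigma|-1}$, and let $U_c$ be the union of the outputs over all $\sigma$. Then $\mu(U_c)\le2^{-c}$, so $(U_c)$ is a Martin-Löf test. For each $c$, every string has an extension $x$ with $V^c_x\subseteq U_c$. We may therefore choose strings $x_0\prec x_1\prec\cdots$ with $V^c_{x_c}\subseteq U_c$ for all $c$. Let $X=\bigcup_cx_c$.

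Suppose that $K(X{\restriction}n\mid Y{\restriction}n)\le b$ for all $n$. Then $Y\in V^c_{x_c}\subseteq U_c$ for every $c\ge b$. So $Y$ fails the test $(U_{b+c})_{c\in\omega}$ and is not Martin-Löf random. $\blacksquare$

The real $X$ only had to meet countably many dense sets of strings, so the witnesses form a comeager set.

## 5. The finite game

This section is not needed for the Theorem. It shows that Lemma 2 also gives the combinatorial theorem of [3].

In the $(p,q,a,n)$-game, the *sources* are the nodes of $p$ binary trees of depth $n$, and the *codes* are the nodes of $q$ such trees. Each code has a list, initially empty, of at most $a$ sources of its own depth. If a source is on the list of a code, each of its ancestors must be on the list of the corresponding ancestor of that code.

In each round, Alice permanently bans some code leaves, at cost $2^{-n}$ each. Her opponent then adds entries to the lists so that every source leaf is on the list of an unbanned code leaf. Alice wins if he fails to do so.

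**Corollary** ([3, Theorem 2.2]). *For all $a,p,q\ge1$ and $\varepsilon>0$, there is $n$ such that Alice can win the $(p,q,a,n)$-game at total cost at most $\varepsilon$.*

*Proof.* Choose $\ell$ with $2^\ell\ge q$ and a positive rational $\delta\le\varepsilon2^{-\ell}$. Put $n=N(a,\ell,\delta)-\ell$. Identify the code roots with $q$ distinct strings of length $\ell$, and the root of the first source tree with $\sigma=0^\ell$. Ignore the other source trees.

For $x\succeq\sigma$, let $V_x$ be the union of the cylinders $[y]$ over all codes $y$ whose lists receive $x$ in some legal move. In particular, $V_x=\varnothing$ if $|x|>\ell+n$. The opponent's moves thus enumerate a coding of capacity $a$ with root $\sigma$.

Alice runs the algorithm of Lemma 2 on this enumeration, one step per round. She bans each code leaf whose cylinder is covered by the output so far. Her cost is at most $2^\ell\delta\le\varepsilon$.

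If the opponent could answer forever, some source leaf $x$ would satisfy $V_x\subseteq U$. By compactness, at some finite round every code that $x$ ever receives would already be banned. This is a contradiction. $\square$
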